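\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{Sg}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
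\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfo}{\mathbf{0}}
\newcommand{\kos}{/\!\!/}
\newcommand{\upsi}{\underline{\psi}}
\DeclareMathOperator{\Spech}{Spec^{h}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\strel}{\mathsf{strel}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}

\title[Relative stable categories over noetherian rings]{Relative stable categories and singularity categories of finite groups over arbitrary noetherian rings}
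\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baland and Stevenson showed that the relative stable category and the singularity category of a finite group over a self-injective ring have a common Verdier quotient. We prove this over every commutative noetherian ring, and describe the kernel and the morphisms of the quotient. The quotient comes from a semi-orthogonal decomposition of the relative stable category if and only if the ring is regular at the primes containing the order of the group. It has a classifying support theory, in which disjoint supports force orthogonality, if and only if the ring is a complete intersection at those primes. We compute the classifying space.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Over a field $k$ the stable module category $\stmod kG$ can be built in two ways: one may discard the maps which factor through induced modules, or one may divide the bounded derived category by the perfect complexes. Over a commutative noetherian ring $R$ the two constructions part ways. The first leads to the relative stable category $\strel RG$ of Benson, Iyengar, and Krause \cite{BIK13}, and the second to the singularity category $\Dsg(RG)$.

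Baland and Stevenson \cite{BS} compared these categories for two kinds of coefficients. Their main theorem says that for self-injective $R$ the two become equivalent after passing to suitable Verdier quotients. They classified the thick subcategories of the common quotient when $R$ is an artinian complete intersection and $G$ is abelian. For $R$ of finite global dimension they studied a semi-orthogonal decomposition, due to Poulton, with $\Dsg(RG)$ as one of its components. Our purpose is to find the exact range of coefficient rings for each of these three results.

For the comparison theorem no hypothesis is needed.

\begin{thm*}[\ref{thm_comparison}]
Let $R$ be any commutative noetherian ring and $G$ a finite group. The identity on modules induces an equivalence of triangulated categories
\[
(\strel RG)/\mcK' \xrightarrow{\ \sim\ } \Dsg(RG)/\mcK .
\]
Here $\mcK$ is the thick subcategory generated by the modules induced from $R$, and $\mcK'$ consists of the modules $M$ for which $H^n(G,\ZZ)\to\Ext^n_{RG}(M,M)$ is zero for all $n\gg0$. This is the largest common quotient of the two categories which is compatible with the functors from $\modu RG$.
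\end{thm*}

The argument of \cite{BS} relies on the injectivity of projective $RG$-modules. We instead realise both sides as quotients of one homotopy category. This makes the equivalence a formal matter, and proves it for all Frobenius extensions of rings (Proposition~\ref{prop_frobenius}). Most of our work goes into understanding the common quotient, which we denote by $\mcS$, and the quotient functor $\upsi\colon\strel RG\to\mcS$. Let us call a prime ideal of $R$ \emph{modular} if it contains $|G|$.

\begin{thm*}[\ref{thm_left}, \ref{thm_right}]
The functor $\upsi$ has a left adjoint if and only if $R_\fp$ is regular for every modular prime $\fp$. It has a right adjoint if and only if it is an equivalence, and this happens if and only if $R_\fp$ is a field for every modular prime $\fp$.
\end{thm*}

For regular $R$ one has $\mcK=0$, so this contains Poulton's decomposition and supplies a converse.

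To state the classification, call a thick subcategory a \emph{$G$-ideal} if it is closed under tensoring with $\ZZ G$-lattices. Over a field these are the usual thick tensor ideals. If $G$ is a $p$-group then every thick subcategory of $\mcS$ is a $G$-ideal, whatever the ring $R$.

\begin{thm*}[\ref{thm_lci}, \ref{thm_sharp}]
The following are equivalent for a commutative noetherian ring $R$ and a finite group $G$.
\begin{enumerate}
\item The ring $R_\fp$ is a complete intersection for every modular prime $\fp$.
\item The lattice of $G$-ideals of $\mcS$ is isomorphic to the lattice of open subsets of a space $X$, in such a way that disjoint subsets correspond to orthogonal subcategories.
\end{enumerate}
When they hold one can take for $X$ the disjoint union, over the modular primes $\fp$, of the sets of homogeneous prime ideals of
\[
H^*(G,k(\fp))[\chi_1,\dots,\chi_{c(\fp)}],\qquad c(\fp)=\operatorname{codim}R_\fp,\quad |\chi_i|=2,
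\]
which do not contain $H^{>0}(G,k(\fp))$.
\end{thm*}

When $R$ is a regular ring modulo a regular sequence we prove more. The $G$-ideals of the whole of $\Db(\modu RG)$ correspond to the specialisation closed subsets of an explicit subspace of a homogeneous spectrum (Theorem~\ref{thm_global}). For artinian complete intersections we also reduce the lattice of \emph{all} thick subcategories of $\mcS$, for any $G$, to the case of field coefficients (Corollary~\ref{cor_artinian}).

Several cases of the classification are known. For fields it is the theorem of Benson, Carlson, and Rickard \cite{BCR}. For regular rings it is covered by the work of Lau \cite{Lau}, see also Barthel \cite{Barthel}. These authors treat the complexes which are perfect over $R$, and those exhaust $\Db(\modu RG)$ only when $R$ is regular. Commutative complete intersections, and so abelian groups, are covered by Stevenson \cite{St1,St2}. Our proof reduces to \cite{BCR} by way of exterior algebras, following the method of Carlson and Iyengar \cite{CI}. The necessity of the complete intersection condition builds on Pollitz's characterisation of such rings \cite{Pollitz}; for a related characterisation through intersections of thick subcategories see \cite{KT}. Tensor ideals of $\strel RG$, which are the subject of \cite{BCS}, are much scarcer than $G$-ideals and are not considered here.

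Section~\ref{sec_prelims} collects background material. The comparison theorem is proved in Section~\ref{sec_comparison}, and adjoints are treated in Section~\ref{sec_adjoints}. Section~\ref{sec_ci} contains the classification and Section~\ref{sec_converse} its converse. Two local-to-global lemmas are proved in an appendix.

\section{Preliminaries}\label{sec_prelims}

We fix a commutative noetherian ring $R$ and a finite group $G$, and abbreviate $\Db(\modu RG)$ to $\sfD$. Induction and restriction along $\iota\colon R\to RG$ are written $\iota^*$ and $\iota_*$. Complexes of $R$-modules are given the trivial action when they are viewed as objects of $\sfD$. Tensor products in derived categories are derived.

\subsection{Relative stable categories}
The short exact sequences which split over $R$ make $\modu RG$ into a Frobenius category, whose projective objects are the summands of induced modules \cite{BIK13}. Its stable category is $\strel RG$. The suspension is given by tensoring over $\ZZ$ with the cokernel of the norm map $\ZZ\to\ZZ G$. By Higman's criterion the morphisms are Tate cohomology groups:
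\begin{equation}\label{eq_tate}
\sHom(M,N)=\widehat H^0(G,\Hom_R(M,N)).
\end{equation}
In particular they are finitely generated over $R$, are killed by $|G|$, and commute with localisation.

\subsection{Supports and Koszul objects}
Let $H$ be a commutative noetherian ring, graded in non-negative even degrees, which acts on a triangulated category $\mcT$ through a homomorphism to its graded centre. We write $\Hom^*(M,N)=\bigoplus_n\Hom(M,\Sigma^nN)$ and set
\[
\ann M=\ker\bigl(H\to\End^*(M)\bigr),\qquad \supp M=V(\ann M)\subseteq\Spech H,
\]
where $\Spech H$ is the space of homogeneous primes. The support of a subcategory is the union of the supports of its objects. Given a homogeneous ideal $\fa$, we call $M$ \emph{$\fa$-torsion} if $\ann M$ contains a power of $\fa$. For homogeneous $h\in H$ the cone of $h\colon\Sigma^{-|h|}M\to M$ is denoted $M\kos h$. Iterating over a finite list of generators of $\fa$ gives a \emph{Koszul object} $M\kos\fa$; see \cite[\S5]{BIK08}. We use the following standard facts.
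\begin{itemize}
\item[(K1)] The objects supported in a given subset form a thick subcategory, and $H$-linear exact functors do not enlarge supports. If $\mcT=\thick(C)$ then $\supp M$ is defined by the annihilator of $\Hom^*(C,M)$.
\item[(K2)] The object $M\kos\fa$ is $\fa$-torsion and lies in $\thick(M)$. If $M$ is $\fa$-torsion then $\thick(M\kos\fa)=\thick(M)$.
\item[(K3)] If all the $H$-modules $\Hom^*(M,N)$ are finitely generated, then $\supp(M\kos\fa)=\supp M\cap V(\fa)$.
\item[(K4)] If $\fa\subseteq\ann N$ then every map $M\to N$ factors through $M\kos\fa$, and every map $N\to M$ factors through a shift of $M\kos\fa$.
\end{itemize}
Here (K3) is Nakayama's lemma, and (K4) follows, one generator at a time, from the defining triangles.

\subsection{The action of integral representations}
The tensor category $\Db(\modu\ZZ G)$ acts on $\sfD$ by $\otimes_\ZZ$ with the diagonal action of $G$. Hence $H^*(G,\ZZ)$ acts on $\sfD$. We let $H_G$ be its even part and $H_G^+$ the ideal of $H_G$ generated by the classes of positive degree.

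\begin{defn}
A thick subcategory is a \emph{$G$-ideal} if it is closed under $L\otimes_\ZZ-$ for every $\ZZ G$-lattice $L$. We write $\langle M\rangle=\thick(L\otimes_\ZZ M\mid L\text{ a lattice})$ for the $G$-ideal generated by $M$.
\end{defn}

We use this terminology in any category on which lattices act. The next lemma is well known.

\begin{lem}\label{lem_standard}
Let $k$ be a field of characteristic $p>0$ and $P$ a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item The ring $H_G\otimes_\ZZ R$ is noetherian, and $H^*(G,M)$ is finitely generated over it for every $M\in\sfD$.
\item The map $H_G\otimes_\ZZ k\to H^*(G,k)$ is injective. Every class of even degree has its $p^n$-th power in the image for $n\gg0$.
\item One has $\Db(\modu kG)=\thick(k[G/P])$. Thus its $G$-ideals are its thick tensor ideals.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Evens' theorem \cite{Evens} combined with the universal coefficient sequence. That sequence also gives the injectivity in (2). For the rest of (2) we may take $k=\FF_p$. The Bockstein $H^*(G,\ZZ/p^n)\to H^{*+1}(G,\FF_p)$ is a derivation, so by induction the $p^n$-th power of an even class lifts to $\ZZ/p^{n+1}$. Its integral Bockstein is then $p^n$ times a $p$-power torsion class, and so vanishes for large $n$. For (3), any $kG$-module is a summand of one induced from $P$, and the latter is filtered by copies of $k[G/P]$.
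\end{proof}

\section{A comparison theorem for arbitrary coefficients}\label{sec_comparison}

The existence of the common quotient has little to do with groups, so we start more generally. Let $\iota\colon A\to B$ be a Frobenius extension of rings. Thus $B$ is finitely generated projective over $A$, and $\iota^*=B\otimes_A-$ is both left and right adjoint to restriction. Let $\mcA$ and $\mcB$ be the categories of all left modules over $A$ and $B$, or, if $A$ is left coherent, the categories of finitely presented ones.

Write $\mcE$ for $\mcB$ with the $A$-split exact structure. By adjunction the induced modules are projective and injective in $\mcE$, and the maps $\iota^*\iota_*M\to M$ and $M\to\iota^*\iota_*M$ split over $A$. So $\mcE$ is a Frobenius category; let $\underline\mcE$ be its stable category.

\begin{prop}\label{prop_frobenius}
The identity on modules induces an exact functor
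\[
\upsi\colon\underline\mcE\longrightarrow\Db(\mcB)/\thick(\iota^*\mcA),
\]
and $\upsi$ identifies its target with the Verdier quotient $\underline\mcE/\ker\upsi$.
\end{prop}
\begin{proof}
Consider three classes of objects in the bounded homotopy category $\mathsf K$ of $\mcB$. Let $\mathcal Z$ be the acyclic complexes, $\mathcal C$ the complexes which are contractible over $A$, and $\mathcal P$ the complexes of projective objects of $\mcE$. The bounded derived category of $\mcE$ is $\mathsf K/\mathcal C$. The stable category of a Frobenius category is the quotient of its bounded derived category by the bounded complexes of projectives \cite{KV}, see also \cite{Rickard}. So viewing a module as a complex gives a triangle equivalence
\[
\underline\mcE\xrightarrow{\ \sim\ }\mathsf K/\thick(\mathcal C,\mathcal P).
\]
On the other hand $\Db(\mcB)/\thick(\iota^*\mcA)=\mathsf K/\thick(\mathcal Z,\mathcal P)$. As $\mathcal C\subseteq\mathcal Z$, the second category is a Verdier quotient of the first.
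\end{proof}

We return to group algebras and put
\[
\mcI=\thick_\sfD(\iota^*M\mid M\in\modu R),\qquad \mcS=\sfD/\mcI .
\]
This is analogous to the relative singularity categories of \cite{EP}. The subcategory $\mcI$ contains the perfect complexes. If $\mcK$ denotes its image in $\Dsg(RG)$ then $\mcS=\Dsg(RG)/\mcK$.

\begin{lem}\label{lem_kernel}
An object of $\sfD$ lies in $\mcI$ if and only if it is $H_G^+$-torsion. In particular $\mcI$ is a $G$-ideal.
\end{lem}
\begin{proof}
The ideal $H_G^+$ annihilates $\ZZ G$, and hence every $\iota^*M=\ZZ G\otimes_\ZZ M$. So all objects of $\mcI$ are torsion.

For the converse we first show that $C=\ZZ\kos H_G^+$ is perfect over $\ZZ G$. Let $W$ be the sum of the simple $\FF_pG$-modules for all $p$ dividing $|G|$. The $H_G$-module $\Hom^*(C,W)$ is finitely generated and killed by a power of $H_G^+$, so it vanishes in high degrees. A sufficiently high syzygy $L$ of $C$ is therefore a lattice with $\Ext^1_{\ZZ G}(L,W)=0$. Then $L/pL$ is projective over $\FF_pG$ for every prime $p$, so $L$ is projective and $C$ is perfect.

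Now if $M$ is $H_G^+$-torsion, (K2) gives
\[
M\in\thick(C\otimes_\ZZ M)\subseteq\thick(\ZZ G\otimes_\ZZ M)=\thick(\iota^*\iota_*M)\subseteq\mcI.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_comparison}
Let $R$ be a commutative noetherian ring and $G$ a finite group. Let $\mcK'\subseteq\strel RG$ consist of the modules which lie in $\mcK$.
\begin{enumerate}
\item The subcategory $\mcK'$ is thick, and $\upsi$ induces a triangle equivalence
\[
(\strel RG)/\mcK'\xrightarrow{\ \sim\ }\Dsg(RG)/\mcK=\mcS.
\]
\item A module $M$ lies in $\mcK'$ if and only if $H^n(G,\ZZ)\to\Ext^n_{RG}(M,M)$ is zero for all $n\gg0$.
\item If exact functors $F\colon\strel RG\to\mcT$ and $F'\colon\Dsg(RG)\to\mcT$ have isomorphic restrictions to $\modu RG$, then both factor through $\mcS$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\mcK'=\ker\upsi$, part (1) is Proposition~\ref{prop_frobenius}. Part (2) is Lemma~\ref{lem_kernel}, because $H^*(G,\ZZ)$ is finitely generated over the noetherian ring $H_G$. In (3) the functor $F$ kills the induced modules, so $F'$ does too. Thus $F'$ kills $\mcK$, and then $F$ kills $\mcK'$.
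\end{proof}

For self-injective $R$ we have $\Dsg(RG)=\stmod RG$, and (1) is \cite[Theorem~3.4]{BS}.

\begin{cor}\label{cor_pgroup}
If $G$ is a $p$-group then every thick subcategory of $\mcS$ is a $G$-ideal.
\end{cor}
\begin{proof}
By the theorem $|G|$ annihilates every object of $\mcS$. So $L\otimes_\ZZ M$ lies in the thick subcategory generated by $(L\otimes_\ZZ M)\kos p=(L/pL)\otimes_\ZZ M$. As $L/pL$ is filtered by trivial modules, this object is built from $\FF_p\otimes_\ZZ M=M\kos p$.
\end{proof}

\subsection{Morphisms in the common quotient}
Let $J\subseteq\ZZ G$ be the augmentation ideal and put $T=\Sigma J\otimes_\ZZ-$. The augmentation sequence gives, for $N\in\sfD$, a triangle
\[
\iota^*\iota_*N\longrightarrow N\xrightarrow{\ \eta_N\ }TN\longrightarrow\Sigma\iota^*\iota_*N .
\]
Note that $\iota_*\eta_N=0$ and that $\eta_N$ is invertible in $\mcS$.

\begin{prop}\label{prop_hom}
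For $M,N\in\sfD$ the natural map
\[
\colim_n\Hom_\sfD(M,T^nN)\longrightarrow\Hom_\mcS(M,N)
\]
is bijective, where the transition maps are induced by the $\eta_{T^nN}$.
\end{prop}
\begin{proof}
Write $h(M)$ for the colimit; this is a cohomological functor of $M$. If $M$ is a shift of an induced module then the transition maps are zero, by adjunction. Hence $h$ vanishes on $\mcI$.

A map $M\to T^nN$ which is zero in $\mcS$ factors through an object of $\mcI$, so it is zero in $h(M)$. This proves injectivity. If $s\colon M'\to M$ has its cone in $\mcI$ then $h(s)$ is bijective. So every roof $M\xleftarrow{s}M'\to N$ comes from $h(M)$, which proves surjectivity.
\end{proof}

\begin{cor}\label{cor_hom}
Let $M$ and $N$ be finitely generated $RG$-modules.
\begin{enumerate}
\item The formation of $\Hom_\mcS(M,N)$ commutes with localisation of $R$.
\item If $M$ is projective over $R$ then $\upsi\colon\sHom(M,N)\to\Hom_\mcS(M,N)$ is bijective.
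\item If $R$ is local with residue field $k$ and $G$ acts trivially on $M$, there is an isomorphism, natural in $M$,
\[
\Hom_\mcS(M,k)\cong\bigoplus_{j\geq0}\widehat H^{-j}(G,k)\otimes_k\Ext^j_R(M,k).
\]
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) holds for each term of the colimit.

For (2) put $W=\Hom_R(M,N)$. The direct system is the sequence of connecting maps
\[
H^0(G,W)\to H^1(G,J\otimes W)\to H^2(G,J^{\otimes2}\otimes W)\to\cdots .
\]
The first of these induces an isomorphism from $\widehat H^0(G,W)$ and the others are bijective. Now use \eqref{eq_tate}.

For (3) choose degreewise finite free resolutions $F\to\ZZ$ over $\ZZ G$ and $P\to M$ over $R$. Then $F\otimes_\ZZ P$ resolves $M$ over $RG$. Naturally in the $kG$-module $W$ we have
\[
\Hom_{RG}(F\otimes_\ZZ P,W)\cong\Hom_{\ZZ G}(F,W)\otimes_k\Hom_R(P,k).
\]
So the $n$-th term of the system is $\bigoplus_jH^{n-j}(G,J^{\otimes n}\otimes k)\otimes_k\Ext^j_R(M,k)$, with connecting maps on the first factor as transition maps. For $n>j$ they identify that factor with $\widehat H^{-j}(G,k)$.
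\end{proof}

\section{Semi-orthogonal decompositions and regular coefficients}\label{sec_adjoints}

An adjoint of a Verdier quotient functor is fully faithful, and its image forms a semi-orthogonal decomposition with the kernel. In this section we decide when $\upsi\colon\strel RG\to\mcS$ has an adjoint on either side.

Let $\mathcal L$ be the class of finitely generated $RG$-modules $M$ such that $M_\fp$ is free over $R_\fp$ for all modular primes $\fp$.

\begin{lem}\label{lem_lattice}
If $M\in\mathcal L$ then $\upsi\colon\sHom(M,N)\to\Hom_\mcS(M,N)$ is bijective for all $N$.
\end{lem}
\begin{proof}
By Corollary~\ref{cor_hom}(1) we may check this at each prime of $R$. At a modular prime it is Corollary~\ref{cor_hom}(2). At any other prime both sides vanish, since $|G|$ annihilates them.
\end{proof}

\begin{thm}\label{thm_left}
The following are equivalent.
\begin{enumerate}
\item The ring $R_\fp$ is regular for every modular prime $\fp$.
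\item The functor $\upsi$ has a left adjoint.
\item All morphism modules in $\mcS$ are finitely generated over $R$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Let $M$ be a module and let $\Omega^nM$ be its syzygies in a resolution by finitely generated free $RG$-modules. The loci on which the $\Omega^nM$ are locally free over $R$ form an increasing sequence of open sets. They cover the quasi-compact set of modular primes, so $\Omega^nM\in\mathcal L$ for some $n$. Let $M'$ be the $n$-th suspension of $\Omega^nM$ in $\strel RG$. Then $M'\in\mathcal L$ and $\upsi M'\cong M$ in $\mcS$. By Lemma~\ref{lem_lattice} the object $M'$ represents $\Hom_\mcS(M,\upsi(-))$. Every object of $\mcS$ is isomorphic to a module, so (2) follows.

If $\upsi$ has an adjoint on either side, then the morphism modules of $\mcS$ are isomorphic to morphism modules of $\strel RG$. The isomorphisms are $R$-linear by naturality. In particular (2) implies (3).

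Assume (3) and let $\fp$ be modular, with residue field $k$. By Corollary~\ref{cor_hom} the vector space
\[
\End_\mcS(R/\fp)_\fp\cong\bigoplus_{j\geq0}\widehat H^{-j}(G,k)\otimes_k\Ext^j_{R_\fp}(k,k)
\]
is finite dimensional. The characteristic of $k$ divides $|G|$, so $\widehat H^{-j}(G,k)$, which is dual to $\widehat H^{j-1}(G,k)$, is non-zero for infinitely many $j\geq 0$. Hence $\Ext^j_{R_\fp}(k,k)=0$ for some $j$, and $R_\fp$ is regular.
\end{proof}

When $R$ is regular, $\mcI$ is the category of perfect complexes. Then $\mcS=\Dsg(RG)$ and $\mcK'$ consists of the modules of finite projective dimension. This is Poulton's decomposition as presented in \cite[Section~4]{BS}.

\begin{thm}\label{thm_right}
The following are equivalent.
\begin{enumerate}
\item The ring $R_\fp$ is a field for every modular prime $\fp$.
\item The functor $\upsi$ is an equivalence.
\item The functor $\upsi$ has a right adjoint.
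\end{enumerate}
\end{thm}
\begin{proof}
Under (1) every module is in $\mathcal L$, so (2) follows from Lemma~\ref{lem_lattice}. Clearly (2) implies (3).

Assume (3) and let $\fp$ be modular, with residue field $k$. The previous proof shows that $R_\fp$ is regular. Suppose it is not a field, and choose $x\in\fp$ with non-zero image in $R_\fp$. Let $N$ represent $\Hom_\mcS(\upsi(-),R/\fp)$. For large $n$ the elements $x^n$ and $x^{n+1}$ have the same kernel on $N$. By \eqref{eq_tate} the projection $\pi\colon R/x^{n+1}\to R/x^n$ then induces a bijection on $\sHom(-,N)\cong\Hom_\mcS(-,R/\fp)$.

Localise at $\fp$ and apply Corollary~\ref{cor_hom}(3). Since $\widehat H^{-1}(G,k)=k$, we find that $\Ext^1_{R_\fp}(\pi_\fp,k)$ is bijective. But this map is multiplication by $x$ on $k$, a contradiction.
\end{proof}

\section{A classification for complete intersection coefficients}\label{sec_ci}

We now classify the $G$-ideals of $\mcS$. In order to pass freely to residue fields we work with Koszul dg algebras in place of quotient rings.

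\subsection{Cohomology operators}
Let $Q$ be a regular noetherian ring and $\bff=f_1,\dots,f_c$ an arbitrary sequence in $Q$. Let $E=Q\langle\xi_1,\dots,\xi_c\rangle$, with $\partial\xi_i=f_i$, be the Koszul algebra. We write $\sfD(Q,\bff)$ for the derived category of dg modules over $E\otimes_QQG$ whose total homology is finitely generated over $Q$. If $\bff$ is a regular sequence and $R=Q/(\bff)$, this category is $\sfD$.

We recall the cohomology operators in the form given by Avramov and Buchweitz \cite[\S2]{AB}. Let $\chi_1,\dots,\chi_c$ be variables of cohomological degree $2$ and let $\Gamma$ be the graded $Q$-dual of $Q[\chi]$. Put $U=E\otimes_Q\Gamma\otimes_QE$, with its differential twisted by
\[
\sum_i(1\otimes\chi_i\otimes\xi_i-\xi_i\otimes\chi_i\otimes1).
\]
This is a semifree resolution of the bimodule $E$, and the $\chi_i$ act on it by commuting chain maps. The quasi-isomorphisms $U\otimes_EM\to M$ turn them into central operators on $\sfD(Q,\bff)$. We obtain an action of the noetherian ring
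\[
H=H_G\otimes_\ZZ(Q/(\bff))[\chi_1,\dots,\chi_c],
\]
and from now on supports are taken over $H$. By construction the action is compatible with tensoring by lattices, with forgetting the action of $G$ or imposing the trivial one, and with extension and restriction of scalars in $Q$.

\begin{lem}\label{lem_operators}
Let $M,N\in\sfD(Q,\bff)$.
\begin{enumerate}
\item Let $E'\subseteq E$ be the Koszul algebra on $f_{j+1},\dots,f_c$. If $\chi_1,\dots,\chi_j$ act nilpotently on $M$ then $\thick(E\otimes_{E'}M)=\thick(M)$.
\item The $H$-module $\Hom^*(M,N)$ is finitely generated.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z_0=U\otimes_EM$, and let $Z_j\subseteq Z_0$ be the common kernel of $\chi_1,\dots,\chi_j$. There are exact sequences of dg modules
\[
0\longrightarrow Z_j\longrightarrow Z_{j-1}\xrightarrow{\ \chi_j\ }\Sigma^2Z_{j-1}\longrightarrow0
\]
compatible with all the $\chi_i$. If $U'$ is the resolution attached to $E'$, then $Z_j=E\otimes_{E'}U'\otimes_{E'}M$, which is quasi-isomorphic to $E\otimes_{E'}M$.

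If $\chi_i$ is nilpotent on $Z_0$ in the derived category, the sequences show that it is nilpotent on every $Z_j$. An object and the cone of a nilpotent graded endomorphism of it generate the same thick subcategory. This proves (1).

As $Q$ is regular, $\RHom_Q(M,N)$ has finitely generated total homology. So $\Hom^*(Z_c,N)=H^*(G,\RHom_Q(M,N))$ is finitely generated over $H_G\otimes_\ZZ Q$ by Lemma~\ref{lem_standard}(1). The module $\Hom^*(Z_{j-1},N)$ is bounded below, and its quotient by $\chi_j$ embeds in $\Hom^*(Z_j,N)$. Part (2) follows by descending induction on $j$ and the graded Nakayama lemma.
\end{proof}

Let $\fp$ be a prime of $Q$ containing $\bff$, with residue field $k$. Then $\Lambda=k\otimes_QE$ is an exterior algebra with zero differential, and there is a functor
\[
t^*=k\otimes_Q-\colon\sfD(Q,\bff)\longrightarrow\sfD(k,\bfo).
\]
We view $\Spech(H_G\otimes k[\chi])$ as the fibre of $\Spech H$ over $\fp$. Suppose $Q$ is local, with maximal ideal $\fp$ and regular system of parameters $\bfx$. Then restriction of scalars gives a functor $t_*$ in the other direction, and $t_*t^*M\cong M\kos\bfx$.

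We regard $k[\chi]$ as the coordinate ring of $k^c$, and let $k[W_\fp]$ be the coordinate ring of the linear subspace
\[
W_\fp=\Bigl\{a\in k^c\ \Big|\ \sum a_if_i=0\text{ in }\fp Q_\fp/\fp^2Q_\fp\Bigr\}.
\]
For a regular sequence the dimension of $W_\fp$ is the codimension of $Q_\fp/(\bff)$.

\begin{lem}\label{lem_fibres}
Let $M\in\sfD(Q,\bff)$.
\begin{enumerate}
\item The fibre of $\supp M$ over $\fp$ is $\supp t^*M$.
\item If $M$ is a dg $E$-module with trivial action then this fibre is $\Spech(H_G\otimes k[\chi]/\fb)$, where $\fb\subseteq k[\chi]$ is the annihilator of the dg $\Lambda$-module $t^*M$.
\item The fibre of $\supp\sfD(Q,\bff)$ over $\fp$ is $\Spech(H_G\otimes k[W_\fp])$.
\end{enumerate}
\end{lem}
\begin{proof}
Morphisms commute with localisation, so we may assume that $Q$ is local with maximal ideal $\fp$. By (K3) and the $H$-linearity of $t_*$ and $t^*$,
\[
\supp M\cap V(\fp)=\supp t_*t^*M\subseteq\supp t^*M\subseteq\supp M\cap V(\fp).
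\]
This is (1). In (2) the K\"unneth formula gives $\End^*(t^*M)=H^*(G,k)\otimes_k\Ext^*_\Lambda(t^*M,t^*M)$. The claim follows because $H_G\otimes k\to H^*(G,k)$ is injective.

For (3), the object $M\kos\bfx$ has homology of finite length, so it is built from simple $kG$-modules. These lie in $\langle k\rangle$, by Lemma~\ref{lem_standard}(3) or, in characteristic zero, by Maschke's theorem. Thus the largest fibre is that of $Q/\fp$, namely $\supp t^*k$.

Write $f_i=\sum_ja_{ij}x_j$. The Koszul algebra $Q\langle y_1,\dots,y_d\rangle$ on $\bfx$ resolves $k$ over $Q$, and it is a dg $E$-algebra through $\xi_i\mapsto\sum_ja_{ij}y_j$. So $t^*k$ is the exterior algebra on the $y_j$, and the kernel of $\Lambda_1\to(t^*k)_1$ is $W_\fp$. It follows that $t^*k$ is a non-zero free module over $\Lambda/(W_\fp)$. Change coordinates so that $W_\fp$ is spanned by $\xi_1,\dots,\xi_w$. Then $\Lambda/(W_\fp)$ is the tensor product of the trivial module for these variables with the free module for the others. Its annihilator in $k[\chi]$ is therefore $(\chi_{w+1},\dots,\chi_c)$, and we conclude by (2).
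\end{proof}

\subsection{Reduction to a field}
The next statement concerns all thick subcategories, not only the $G$-ideals.

\begin{prop}\label{prop_transfer}
Suppose $(Q,\fn,k)$ is local and $\bff\subseteq\fn^2$. Then $t^*$ and $t_*$ induce mutually inverse lattice isomorphisms between the thick subcategories of $\fn$-torsion objects in $\sfD(Q,\bff)$ and the thick subcategories of $\sfD(k,\bfo)$. These preserve supports and $G$-ideals.
\end{prop}
\begin{proof}
Both functors are $H$-linear and commute with tensoring by lattices. It is thus enough to show that $\thick(t_*t^*M)=\thick(M)$ for $\fn$-torsion $M$, and that $\thick(t^*t_*Y)=\thick(Y)$ for all $Y$. The first equality is (K2).

For the second let $E^+$ be the Koszul algebra on the sequence $(\bfx,\bff)$. The quasi-isomorphism $E^+\to\Lambda$ identifies $\sfD(k,\bfo)$ with $\sfD(Q,(\bfx,\bff))$, and $t^*t_*Y$ with $E^+\otimes_EY$. Since $\bff\subseteq\fn^2$, the subspace $W_\fn$ for the longer sequence is $0\oplus k^c$. By Lemma~\ref{lem_fibres}(3) the operators attached to $\bfx$ lie in every prime in the support of $Y$. They therefore act nilpotently on $Y$, and Lemma~\ref{lem_operators}(1) applies.
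\end{proof}

We need two known results. The first concerns a finite group $F$, a field $k$ of positive characteristic, and objects $M,N$ of $\Db(\modu kF)$. If the support of $M$ over $H^{\mathrm{ev}}(F,k)$ is contained in that of $N$, then $M$ lies in the thick tensor ideal generated by $N$; see \cite{BCR} and \cite[\S6]{CI}. The second is the next proposition for the trivial group, which is \cite[Theorem~4.4]{CI}.

\begin{prop}\label{prop_field}
Let $k$ be a field and $M,N\in\sfD(k,\bfo)$. If $\supp M\subseteq\supp N$ then $M\in\langle N\rangle$.
\end{prop}
\begin{proof}
In characteristic zero we have $H=k[\chi]$, and $M$ is a summand of $\ZZ G\otimes M\cong\ZZ G\otimes\iota_*M$. So $M$ and $\iota_*M$ have the same support, and likewise for $N$. The case of the trivial group gives $\iota_*M\in\thick(\iota_*N)$, and tensoring with $\ZZ G$ finishes the proof.

Let $k$ have characteristic $p>0$. Apply Proposition~\ref{prop_transfer} to $Q=k[[x_1,\dots,x_c]]$ and $f_i=x_i^p$. It lets us replace $\sfD(k,\bfo)$ by
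\[
\sfD(Q,\bff)=\Db(\modu kF),\qquad F=C_p^c\times G .
\]
Both $H$ and $H'=H^{\mathrm{ev}}(F,k)$ act on this category, and the action of $H$ on $k$ defines a homomorphism $\varepsilon\colon H\to H'$. It sends $\chi_i$ to the periodicity class in degree two of the $i$-th cyclic factor. By Lemma~\ref{lem_standard}(2) and the K\"unneth formula, every homogeneous element of $H'$ has a power in the image of $\varepsilon$.

Let $P$ be a Sylow $p$-subgroup of $G$. By Lemma~\ref{lem_standard}(3) for $F$, the module $k[G/P]$ generates $\Db(\modu kF)$. So by (K1) the support of $M$, over either ring, is defined by the annihilator of
\[
\Hom^*(k[G/P],M)\cong\Hom^*(k,\ZZ[G/P]\otimes M).
\]
This isomorphism is linear over both rings, as both actions commute with tensoring by lattices. On the right hand side $H$ acts through $\varepsilon$. Hence the containment of supports over $H$ implies the containment over $H'$. Thus $M$ lies in the thick tensor ideal generated by $N$, which is $\thick(\ZZ[G/P]\otimes N)\subseteq\langle N\rangle$.
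\end{proof}

\subsection{The classification}
For a thick subcategory $\mcU\subseteq\sfD$ and a prime $\fp$ of $R$, let $\mcU(\fp)$ denote the $\fp$-torsion objects in the thick subcategory of $\Db(\modu R_\fp G)$ generated by the localisations of objects of $\mcU$. It is generated by the objects $M_\fp\kos\fp R_\fp$ with $M\in\mcU$, for any choice of generators of $\fp R_\fp$. These subcategories are discussed in the appendix.

\begin{thm}\label{thm_global}
Let $R=Q/(\bff)$ with $Q$ regular and $\bff$ a regular sequence, and let $G$ be any finite group. Let
\[
\mcX\subseteq\Spech\bigl(H_G\otimes_\ZZ R[\chi_1,\dots,\chi_c]\bigr)
\]
be the subspace whose fibre over each prime $\fp$ is $\Spech(H_G\otimes k(\fp)[W_\fp])$. Taking supports gives a lattice isomorphism from the $G$-ideals of $\sfD$ to the specialisation closed subsets of $\mcX$.

Likewise, the $G$-ideals of $\Dsg(RG)$ and of $\mcS$ correspond to the specialisation closed subsets of $\mcX\setminus V(H_G^+,\chi_1,\dots,\chi_c)$ and of $\mcX\setminus V(H_G^+)$ respectively.
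\end{thm}
\begin{proof}
By Lemma~\ref{lem_fibres}(3) we have $\mcX=\supp\sfD$. Let $\mcU$ be a $G$-ideal and suppose $\supp M\subseteq\supp\mcU$. Since $\ann M$ has finitely many minimal primes, there is an $N\in\mcU$ with $\supp M\subseteq\supp N$. For each $\fp$, Lemma~\ref{lem_fibres}(1) and Proposition~\ref{prop_field} give $t^*M\in\langle t^*N\rangle$. Applying $t_*$ over $Q_\fp$ we obtain
\[
M_\fp\kos\bfx\in\langle N_\fp\kos\bfx\rangle\subseteq\mcU(\fp).
\]
Lemma~\ref{lem_localglobal} now shows that $M\in\mcU$. So a $G$-ideal consists of all objects supported in its support.

Any $\fq\in\mcX$ lies in $\supp M$ for some $M$, and then $\supp(M\kos\fq)=V(\fq)$ by (K3). Hence every specialisation closed subset of $\mcX$ is the support of a $G$-ideal. This proves the first assertion.

The perfect complexes form the $G$-ideal $\langle RG\rangle$, whose support is $V(H_G^+,\chi_1,\dots,\chi_c)$. By Lemma~\ref{lem_kernel} the $G$-ideal $\mcI$ corresponds to $\mcX\cap V(H_G^+)$. The remaining assertions follow on passing to the quotients.
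\end{proof}

\begin{cor}\label{cor_artinian}
Let $R$ be an artinian local complete intersection of codimension $c$, with residue field $k$ of characteristic $p>0$, and let $G$ be any finite group. The lattice of thick subcategories of $\strel RG$ containing $\mcK'$ is isomorphic to the lattice of thick subcategories of $\stmod k[C_p^c\times G]$ containing $kG$. The $G$-ideals among them correspond to the specialisation closed subsets of
\[
\Proj H^*(G,k)[\chi_1,\dots,\chi_c]\setminus\mathbb P^{c-1}_k,
\]
where $\mathbb P^{c-1}_k$ is the vanishing locus of $H^{>0}(G,k)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm_comparison} the first lattice is that of the thick subcategories of $\sfD$ containing $\mcI$. Apply Proposition~\ref{prop_transfer} to minimal Cohen presentations of $R$ and of $kC_p^c$; in both cases all objects are $\fn$-torsion. The resulting lattice isomorphism preserves supports, so by Lemma~\ref{lem_kernel} it matches the two subcategories $\mcI$. For the coefficient ring $kC_p^c$ this subcategory is $\thick(kG)$. The last statement follows from Theorem~\ref{thm_global} and Lemma~\ref{lem_standard}(2).
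\end{proof}

For an abelian $p$-group we recover \cite[Theorem~3.9]{BS}, in view of Corollary~\ref{cor_pgroup}.

We next remove the need for a global presentation. Suppose only that $R_\fp$ is a complete intersection for every modular prime $\fp$. For each such $\fp$ choose a presentation $\widehat{R_\fp}=Q/(\bff)$ with $(Q,\fn)$ regular local and $\bff\subseteq\fn^2$ a regular sequence. Its length is $c(\fp)=\operatorname{codim}R_\fp$. Put
\[
X_\fp=\Spech\bigl(H_G\otimes k(\fp)[\chi_1,\dots,\chi_{c(\fp)}]\bigr)\setminus V(H_G^+),\qquad X=\coprod_{\fp\text{ modular}}X_\fp .
\]
By Lemma~\ref{lem_standard}(2) this is the set described in the introduction.

Completion is an equivalence between the $\fp$-torsion objects of $\Db(\modu R_\fp G)$ and those of $\Db(\modu\widehat{R_\fp}G)$. So for a $G$-ideal $\mcU$ of $\sfD$ we may regard $\mcU(\fp)$ as a $G$-ideal over $\widehat{R_\fp}$, supported in the closed fibre. We identify the $G$-ideals of $\mcS$ with the $G$-ideals $\mcU\supseteq\mcI$ of $\sfD$, and set
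\[
\sigma(\mcU)=\coprod_{\fp\text{ modular}}X_\fp\cap\supp\mcU(\fp).
\]

\begin{thm}\label{thm_lci}
Suppose $R_\fp$ is a complete intersection for every modular prime $\fp$. The sets $\sigma(\mcU)$ are the open sets of a topology on $X$, and $\sigma$ is an isomorphism from the lattice of $G$-ideals of $\mcS$ to the lattice of open sets. If $\sigma(\mcU)\cap\sigma(\mcV)=\varnothing$ then $\Hom_\mcS(\mcU,\mcV)=0$.
\end{thm}
\begin{proof}
By (K3), $\supp\mcU(\fp)$ is the union of the closed fibres of the sets $\supp\widehat{M_\fp}$ for $M\in\mcU$. Hence $\sigma$ takes joins to unions, and $\sigma(\mcI)=\varnothing$ by Lemma~\ref{lem_kernel}. The residue field is supported on the whole closed fibre, by the proof of Lemma~\ref{lem_fibres}(3). So $\sigma(\sfD)=X$. Since $(R/\fp)\kos H_G^+\in\mcI$, it also follows that $\supp\mcU(\fp)$ always contains the complement of $X_\fp$ in the closed fibre.

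Suppose $\sigma(\mcU)\subseteq\sigma(\mcV)$. For modular $\fp$ we get $\supp\mcU(\fp)\subseteq\supp\mcV(\fp)$, and Theorem~\ref{thm_global} gives $\mcU(\fp)\subseteq\mcV(\fp)$. For any other $\fp$ every $R_\fp G$-module is a summand of an induced one, so both $\mcU(\fp)$ and $\mcV(\fp)$ consist of all $\fp$-torsion objects. Thus $\mcU\subseteq\mcV$ by Lemma~\ref{lem_localglobal}.

Now let $\mcU$ and $\mcV$ be arbitrary, let $\fp$ be modular, and take $M\in\mcU(\fp)$ and $N\in\mcV(\fp)$. The object $M\kos\ann N$ has support $\supp M\cap\supp N$, so it lies in $\mcU(\fp)\cap\mcV(\fp)$ by Theorem~\ref{thm_global}. This shows that
\[
\supp(\mcU(\fp)\cap\mcV(\fp))=\supp\mcU(\fp)\cap\supp\mcV(\fp).
\]
By (K4) it also shows that every map $M\to N$ factors through $\mcU(\fp)\cap\mcV(\fp)$. The same holds with $\mcU$ and $\mcV$ exchanged, and it holds trivially at the other primes. So Lemma~\ref{lem_commute} applies. Its second conclusion gives $\sigma(\mcU\cap\mcV)=\sigma(\mcU)\cap\sigma(\mcV)$, which completes the proof of the first two assertions. If this set is empty then $\mcU\cap\mcV=\mcI$, and the first conclusion of the lemma gives $\Hom_\mcS(\mcU,\mcV)=0$.
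\end{proof}

\section{The complete intersection hypothesis is necessary}\label{sec_converse}

Suppose $\fm$ is a modular maximal ideal, with residue field $k$, such that $R_\fm$ is not a complete intersection. Write its completion as $\widehat R=Q/(\bff)$, where $(Q,\fn)$ is regular local of dimension $d$ and $\bff=f_1,\dots,f_c$ minimally generates an ideal contained in $\fn^2$. Completing and then restricting along $E\to\widehat R$ defines a functor
\[
\rho\colon\sfD\longrightarrow\sfD(Q,\bff).
\]
It is linear over $H_G\otimes R$ and commutes with tensoring by lattices. Let $\fb\subseteq k[\chi]$ be the annihilator of the dg $\Lambda$-module $t^*\widehat R$.

The following lemma is in essence due to Pollitz \cite{Pollitz}. We include a proof in our notation.

\begin{lem}\label{lem_pollitz}
There are an index $i$ with $\chi_i\notin\sqrt\fb$ and a class $\zeta\in\Ext^2_R(k,k)$ such that $\rho(\zeta)$ is the action of $\chi_i$ on $k$.
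\end{lem}
\begin{proof}
We may take $G$ to be trivial. Suppose every $\chi_i$ lies in $\sqrt\fb$. By Lemma~\ref{lem_fibres}(1) the graded ring $\widehat R[\chi]/\ann\widehat R$ vanishes in high degrees modulo $\fm$. By Nakayama's lemma it vanishes in high degrees. Lemma~\ref{lem_operators}(1) then gives
\[
\widehat R\in\thick(E\otimes_Q\widehat R)\subseteq\thick(E).
\]
By J\o rgensen's amplitude inequality \cite{Jorgensen}, the homology of a non-zero object of $\thick(E)$ has amplitude at least that of $H_*(E)$. So $H_*(E)$ is concentrated in degree zero and $\bff$ is a regular sequence, contrary to our assumption. This gives the index $i$.

To find $\zeta$ we show that restriction $\Ext^2_R(k,k)=\Ext^2_{\widehat R}(k,k)\to\Ext^2_E(k,k)$ is bijective. It is induced by the counit $\widehat R\otimes_Ek\to k$. The kernel of $E\to\widehat R$ has homology in degrees $\geq1$, so the fibre of the counit has homology in degrees $\geq2$. Hence restriction is injective. Its source has dimension $\binom d2+c$ by \cite[\S2.3]{BH}. Its target is $\Ext^2_\Lambda(t^*k,k)$. By the proof of Lemma~\ref{lem_fibres}(3), $t^*k$ is an exterior algebra on $d$ generators on which the $\xi_j$ act as zero. So the target has the same dimension.
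\end{proof}

Fix such $i$ and $\zeta$, and let $N$ be the cone of $\zeta\colon\Sigma^{-2}k\to k$, with the trivial action of $G$.

\begin{prop}\label{prop_converse}
The $G$-ideals of $\mcS$ generated by $R$ and by $N$ have zero intersection, but $\Hom_\mcS(R,N)\neq0$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop_hom} and adjunction, $\Hom_\mcS(R,N)$ depends only on $N$ as an object of the derived category of $\ZZ G$. The class $\zeta$ becomes zero there, because $\Ext^2_\ZZ$ vanishes. So $\Hom_\mcS(R,k)=\widehat H^0(G,k)=k$ is a summand of $\Hom_\mcS(R,N)$.

Suppose $Y\neq0$ lies in both $G$-ideals. Below, $\langle-\rangle$ is formed in derived categories. By Proposition~\ref{prop_hom} the objects of $\mcS$ which are isomorphic to objects of $\langle R\rangle\subseteq\sfD$ form a triangulated subcategory. The object $Y$ is a summand of one of them, and $Y\oplus\Sigma Y$ is the cone of the complementary idempotent. Replacing $Y$ by $Y\oplus\Sigma Y$ we may therefore assume that $Y\in\langle R\rangle$.

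The objects of $\langle R\rangle$ are perfect over $R$, so they are dualisable for $\otimes_R$ with the diagonal action. By checking on generators one sees that $\langle R\rangle$ is closed under duals, and that tensoring with its objects preserves every $G$-ideal of $\sfD$. Let $K=R\kos\fm$, and note that $K\in\thick(k)$.

In $\mcS$ the object $Y$ is $\fm$-torsion, because $N$ is. Hence $K\otimes_RY\notin\mcI$ by (K2), and so $k\otimes_RY\notin\mcI$. Let $\fa\subseteq H_G\otimes R$ be the annihilator of $k\otimes_RY$ as an object of $\Db(\modu kG)$. Then $\fm\subseteq\fa$, and by Lemma~\ref{lem_kernel} there is a homogeneous $h\in H_G^+$ with $h\notin\sqrt\fa$. Put $Z=R\kos\fa$. We claim that
\begin{equation}\label{eq_claim}
K\otimes_RZ\in\langle Y\rangle .
\end{equation}

We use the tensor nilpotence argument of Hopkins, Neeman, and Thomason, as in \cite{Thomason}. Let $\varphi\colon C\to R$ be the fibre of the coevaluation $R\to Y^\vee\otimes_RY$. Then $\varphi\otimes Y=0$, and $\cone(\varphi^{\otimes n})\in\langle Y\rangle$ for all $n\geq1$ by the octahedral axiom. The objects $M$ such that $\varphi^{\otimes n}\otimes M=0$ for some $n$ form a thick tensor ideal $\mathcal J$ of the derived category of all $RG$-modules \cite[\S2]{Balmer}. It contains $k\otimes_RY$. Proposition~\ref{prop_field} with $c=0$ gives $k\otimes_RZ\in\langle k\otimes_RY\rangle$ over $kG$, and hence over $RG$. So $\mathcal J$ contains $k\otimes_RZ$, and therefore $K\otimes_RZ$. Thus $K\otimes_RZ$ is a summand of $\cone(\varphi^{\otimes n})\otimes_RK\otimes_RZ$ for some $n$. As $K\otimes_RZ\in\langle R\rangle$, this proves \eqref{eq_claim}.

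The operator $\chi_i$ is nilpotent on $\rho N\cong k\kos\chi_i$, and $h$ is nilpotent on every object of $\rho\mcI$. So $h\chi_i$ is nilpotent on $\rho M$ for every $M$ in the $G$-ideal generated by $N$ and $\mcI$. This $G$-ideal contains $Y$, and by \eqref{eq_claim} it contains $K\otimes_RZ$. On the other hand (K3) and Lemma~\ref{lem_fibres}(2) give
\[
\supp\rho(K\otimes_RZ)=\supp\rho R\cap V(\fa)=\Spech\bigl((H_G\otimes R)/\fa\otimes_kk[\chi]/\fb\bigr).
\]
Neither $h$ nor $\chi_i$ is nilpotent in its own factor, so $h\otimes\chi_i$ is not nilpotent in this tensor product over a field. This is a contradiction.
\end{proof}

\begin{thm}\label{thm_sharp}
For a commutative noetherian ring $R$ and a finite group $G$ the following are equivalent.
\begin{enumerate}
\item The ring $R_\fp$ is a complete intersection for every modular prime $\fp$.
\item The lattice of $G$-ideals of $\mcS$ is isomorphic to the lattice of open subsets of a space, in such a way that disjoint subsets correspond to orthogonal subcategories.
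\item If $\mcU$ and $\mcV$ are $G$-ideals of $\mcS$ with $\mcU\cap\mcV=0$, then $\Hom_\mcS(\mcU,\mcV)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm_lci} shows that (1) implies (2), and (2) clearly implies (3). Localisations of complete intersections are complete intersections \cite{Avramov}. So if (1) fails then it fails at a modular maximal ideal, and Proposition~\ref{prop_converse} shows that (3) fails.
\end{proof}

\begin{rem}
The orthogonality in (2) is used in our proof of the converse. We make no claim about the abstract lattice of $G$-ideals when (1) fails.
\end{rem}

\appendix
\section{Two local-to-global lemmas}

Here $R$ is any commutative noetherian ring, and $\mcU$ and $\mcV$ are thick subcategories of $\sfD$. Recall that $\mcU(\fp)$ consists of the $\fp$-torsion objects in the thick subcategory generated by the $M_\fp$ with $M\in\mcU$. Tensoring with a Koszul complex on $\fp$ and using (K2) shows that $\mcU(\fp)$ is generated by the objects $(M\kos\fp)_\fp$ with $M\in\mcU$.

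Morphisms in $\sfD$ commute with localisation. Hence the localisations of the $\fp$-torsion objects of $\mcU$ form, up to isomorphism, a triangulated subcategory, and $\mcU(\fp)$ is its closure under summands. Taking the cone of an idempotent we obtain:
\begin{itemize}
\item[$(*)$] If $P\in\mcU(\fp)$ then $P\oplus\Sigma P\cong M_\fp$ for some $\fp$-torsion $M\in\mcU$.
\end{itemize}

The first lemma is a form of the local-global principle of \cite{BIK15}.

\begin{lem}\label{lem_localglobal}
If $\mcU(\fp)\subseteq\mcV(\fp)$ for every prime $\fp$, then $\mcU\subseteq\mcV$.
\end{lem}
\begin{proof}
Otherwise choose an ideal $\fp$ which is maximal such that $\mcU$ contains a $\fp$-torsion object $M\notin\mcV$. For $s\notin\fp$ we have $M\kos s\in\mcV$. So on the non-zero object $M$ of $\sfD/\mcV$ the elements outside $\fp$ act invertibly, and those in $\fp$ act nilpotently. It follows that $\fp$ is prime. Now $M_\fp\in\mcV(\fp)$, so by $(*)$ there is an $s\notin\fp$ such that $s\cdot\mathrm{id}_M$ factors through $\mcV$. This is a contradiction.
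\end{proof}

Following Krause \cite{Krause}, we say that two thick subcategories \emph{commute} if every map between their objects, in either direction, factors through their intersection.

\begin{lem}\label{lem_commute}
Suppose that $\mcU(\fp)$ and $\mcV(\fp)$ commute for every prime $\fp$. Then $\mcU$ and $\mcV$ are orthogonal, in both directions, in $\mcT=\sfD/(\mcU\cap\mcV)$. Moreover $(\mcU\cap\mcV)(\fp)=\mcU(\fp)\cap\mcV(\fp)$ for every $\fp$.
\end{lem}
\begin{proof}
Call a pair $(M,N)$ \emph{mixed} if one of its members lies in $\mcU$ and the other in $\mcV$. Suppose the first assertion fails. Choose an ideal $\fp$ which is maximal such that $\Hom^*_\mcT(M,N)\neq0$ for some mixed pair of $\fp$-torsion objects of $\sfD$.

Let $s\notin\fp$ and let $(M,N)$ be any mixed pair of $\fp$-torsion objects. By maximality $\Hom^*_\mcT(M\kos s,N\kos s)=0$. So $s$ acts bijectively on $\Hom^*_\mcT(M\kos s,N)$. It also acts nilpotently, so this group is zero. We conclude that
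\begin{equation}\label{eq_bijective}
s\text{ acts bijectively on }\Hom^*_\mcT(M,N).
\end{equation}
As in the previous lemma it follows that $\fp$ is prime.

By symmetry we may assume that there are $\fp$-torsion objects $M\in\mcU$ and $N\in\mcV$ and a non-zero map $\alpha\colon M\to N$ in $\mcT$. Represent it by a roof $M\to N_1\leftarrow N$, where $N_1\in\mcV$. By (K4) the map $M\to N_1$ factors through a $\fp$-torsion object of $\mcV$. After changing $N$ we may thus assume that $\alpha$ is a map in $\sfD$.

By hypothesis $\alpha_\fp$ factors through some $P\in\mcU(\fp)\cap\mcV(\fp)$. By $(*)$ there are $\fp$-torsion objects $M'\in\mcU$ and $N'\in\mcV$ with $M'_\fp\cong P\oplus\Sigma P\cong N'_\fp$. Clearing denominators gives maps $\beta\colon M'\to N'$ and $\gamma\colon N'\to M'$ and elements $s,s'\notin\fp$ such that $\beta\gamma=s$, $\gamma\beta=s$, and $s'\alpha$ factors through $\beta$.

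We now work in $\mcT$. By \eqref{eq_bijective} we can write $\gamma=s\delta$, and cancelling $s$ gives $\beta\delta\beta=\beta$ and $\delta\beta\delta=\delta$. So $\delta\beta$ and $\beta\delta$ are idempotents with a common image $Y$ in the idempotent completion of $\mcT$, and
\[
\cone(1-\delta\beta)\cong Y\oplus\Sigma Y\cong\cone(1-\beta\delta).
\]
The first cone lies in $\mcU$ and the second in $\mcV$, so both are zero in $\mcT$. Thus $Y=0$ and $\beta=0$. Then $s'\alpha=0$, and \eqref{eq_bijective} gives $\alpha=0$. This contradiction proves the first assertion.

For the second, let $\fp$ be any prime and $P\in\mcU(\fp)\cap\mcV(\fp)$. Construct $\beta$ as above. It vanishes in $\mcT$, so it factors through an object $W$ of $\mcU\cap\mcV$. As $\beta_\fp$ is invertible, $P$ is a summand of $W_\fp$, and so $P\in(\mcU\cap\mcV)(\fp)$. The other containment is clear.
\end{proof}

\end{document}
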